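# Uniqueness for porous medium equations with signed measures as initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a sign-changing solution of the porous medium equation in the Bénilan–Crandall–Pierre class is determined by its initial trace, a signed Radon measure. For finite measures we prove uniqueness and $L^1$-contraction for $\partial_tu=L\varphi(u)$, where $\varphi$ is any odd continuous nondecreasing function and $L$ is any nondegenerate symmetric Lévy operator. For nonnegative solutions we prove uniqueness for all $\varphi$ and $L$, with no boundedness or energy assumption. The main tool is a one-sided form of Oleĭnik's argument. Two counterexamples show that signed uniqueness can fail if $\varphi$ is not odd, and that it fails for unbounded distributional solutions of the porous medium equation.

## 1. Introduction

We study
$$\partial_tu=L\varphi(u)\qquad\text{in }Q_T=\mathbb R^N\times(0,T).\tag{1.1}$$
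Here $\varphi:\mathbb R\to\mathbb R$ is continuous and nondecreasing with $\varphi(0)=0$, and
$$L\psi(x)=\operatorname{tr}(AD^2\psi(x))+\int\big(\psi(x+z)+\psi(x-z)-2\psi(x)\big)\,\Pi(dz),$$
with a constant matrix $A\ge0$ and a measure $\Pi\ge0$ satisfying $\int\min(1,|z|^2)\,d\Pi<\infty$. The *porous medium equation* (PME) is the case $L=\Delta$, $\varphi(u)=|u|^{m-1}u$, $m>1$.

### 1.1. Previous results

*Bounded solutions.* Uniqueness in $L^1\cap L^\infty$ is due to Brezis and Crandall [3] for $L=\Delta$, and to del Teso, Endal and Jakobsen [8] for general $L$.

*Nonnegative measures.* Pierre [17] proved uniqueness for $L=\Delta$ and locally Lipschitz $\varphi$, among nonnegative integrable solutions that are bounded for positive times. For the PME, Dahlberg and Kenig removed all growth conditions [5] and showed that nonnegative distributional solutions are continuous [6]. For the fractional Laplacian with power nonlinearities, uniqueness is due to Grillo, Muratori and Punzo [13] and Ruiz-Cases [18]. See [2] for very fast fractional diffusion with function data.

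*Signed measures.* Bénilan, Crandall and Pierre [1] constructed solutions of the PME for signed measures with optimal growth. They proved uniqueness when the datum is a function attained in $L^1_{\rm loc}$. Korten and Moore [15] proved uniqueness with signed measure data for the two-phase Stefan problem. In [15, §4] they record that "for the porous medium equation, uniqueness for signed solutions with the initial data taken as measures, remains an open problem", and refer to [7] for a discussion. They also ask about general Lipschitz $\varphi$. The later works [14, 12] prove existence for signed measures, but uniqueness only for nonnegative ones. I know of no previous solution of either problem.

### 1.2. Results

For $m>1$ and a function or measure $f$, put
$$\|f\|_X=\sup_{R\ge1}R^{-N-\frac2{m-1}}\int_{B_R}|f|.$$
Let $\mathcal B$ be the class of distributional solutions $u\in C((0,T);L^1_{\rm loc})$ of the PME such that $\sup_t\|u(t)\|_X<\infty$ and $(1+|x|^2)^{-1/(m-1)}u$ is bounded on $\mathbb R^N\times(\tau,T)$ for each $\tau>0$. The solutions of [1] lie in this class.

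**Theorem A.** *If $u,\tilde u\in\mathcal B$ and $u(t)-\tilde u(t)\to0$ in $\mathcal D'(\mathbb R^N)$ as $t\downarrow0$, then $u=\tilde u$.*

For the general equation we use the following known result [8].

**(S)** For $u_0\in L^1\cap L^\infty(\mathbb R^N)$ and $q\in L^1\cap L^\infty(Q_T)$, the problem $\partial_tu=L\varphi(u)+q$, $u(0)=u_0$, has a unique distributional solution in $L^1\cap L^\infty(Q_T)$. It lies in $C([0,T];L^1_{\rm loc})$, and two such solutions satisfy
$$\|(u-\tilde u)^+(t)\|_1\le\|(u_0-\tilde u_0)^+\|_1+\int_0^t\|(q-\tilde q)^+\|_1\,ds .$$

For $q=0$ the solution map extends by density to an order-preserving contraction semigroup $S_t$ on $L^1$, with $S_t0=0$. A *mild solution* is a bounded map $u:(0,\infty)\to L^1$ with $u(t)=S_{t-s}u(s)$ for $0<s<t$. Its *trace* is its limit in $\mathcal D'$ as $t\downarrow0$.

By (S), every solution of (1.1) in *Pierre's class*
$$L^\infty(0,T;L^1)\cap\bigcap_{\tau>0}L^\infty(\mathbb R^N\times(\tau,T))$$
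agrees a.e. with a mild solution.

The operator $L$ generates a semigroup $P_rf=p_r*f$, where the $p_r$ are even probability measures. We call $L$ *nondegenerate* if for every $a<\infty$ there is $r>0$ such that $p_r(E)\le\frac12$ whenever $|E|\le a$. This holds for $-(-\Delta)^s$ with $0<s\le1$, since then $\|p_r\|_\infty=Cr^{-N/2s}$. It also holds for the sum of such an operator and any other $L$. We write $\|\mu\|$ for the total variation.

**Theorem B.** *Let $L$ be nondegenerate. For every mild solution $u$, the functions $u^+$ and $u^-$ have traces $\alpha$ and $\beta$, which are finite measures. Any two mild solutions satisfy*
$$\|u(t)-\tilde u(t)\|_1\le\|\alpha-\tilde\alpha\|+\|\beta-\tilde\beta\|.\tag{1.2}$$
*If $\varphi$ is odd, then $\alpha=\mu^+$ and $\beta=\mu^-$, where $\mu$ is the trace of $u$. In that case*
$$\|u(t)-\tilde u(t)\|_1\le\|\mu-\tilde\mu\|,$$
*so each finite signed measure is the trace of at most one mild solution.*

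Let $\mathcal Y$ be the space of functions $F$ on $\mathbb R^N$ with $(|F|-\delta)^+\in L^1$ for all $\delta>0$. It is a linear subspace of $L^1+L^\infty$. We say that $u$ is a *distributional solution with datum $\mu$*, a finite measure, if $u\in L^1(Q_T)$, $\int_0^T|\varphi(u)|\,dt\in\mathcal Y$, and
$$u(t)=\mu+LH_u(t)\ \text{ in }\mathcal D'\text{ for a.e. }t,\qquad H_u(t):=\int_0^t\varphi(u(s))\,ds.\tag{1.3}$$
This is the usual very weak formulation, integrated in time. The condition on $\varphi(u)$ holds whenever $\varphi(u)\in L^1(Q_T)+L^\infty(Q_T)$, because the sets $\{|\varphi(u)|>\delta\}$ have finite measure.

**Theorem C.** *Let $L$ and $\varphi$ be arbitrary.*

*(a) For each finite measure $\mu\ge0$ there is at most one nonnegative distributional solution with datum $\mu$.*

*(b) A distributional solution with datum $g\in L^1$ that is bounded below, or bounded above, equals $S_tg$.*

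**Theorem D.** *(a) Let $N\ge3$ and $L=\Delta$. There are $\varphi\in C^1$ with $0<\varphi'\le1$ and a nonzero solution in Pierre's class whose trace is $0$.*

*(b) For every $N\ge1$ and $m>1$, the PME has a nonzero distributional solution $u\in C([0,T];L^m(\mathbb R^N))$ with compact support in $Q_T$. It is unbounded both above and below.*

Part (a) answers the question in [15] about Lipschitz nonlinearities in the negative. Part (b) shows that boundedness in the Brezis–Crandall theorem cannot be replaced by $u,\varphi(u)\in C([0,T];L^1)$. It also shows that the continuity theorem of [6] fails for signed solutions.

### 1.3. Method

The starting point is the argument of Oleĭnik, Kalashnikov and Chzhou [16], in the nonlocal form developed by del Teso, Endal and Jakobsen [9]. One tests the difference of two equations with a time integral of $\varphi(u)-\varphi(v)$. The diffusion term then has a sign, by symmetry alone. As [9] explains, the limitation is that this test function must lie in a suitable energy space.

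We work instead with the *running maximum in time* of this integral. The diffusion term still has a sign, but only one-sided bounds are needed. This gives Theorem C, and a contraction estimate for nonnegative measures.

For Theorems A and B we then show that $u^+$ and $u^-$ are asymptotic in $L^1$, as $t\downarrow0$, to nonnegative solutions. When $\varphi$ is odd, contraction forces their traces to be mutually singular.

## 2. A one-sided Oleĭnik inequality

Put $K_r=\frac1r\int_0^rP_s\,ds$. The operators $P_r$ and $K_r$ are symmetric order-preserving contractions on every $L^p$, and $K_r\to I$ strongly on $L^1$ as $r\to0$.

Since $L$ maps $C_c^\infty$ into $L^1\cap L^\infty$, the distribution $LZ$ is defined for $Z\in L^1+L^\infty$. If $\kappa$ is a finite signed measure, then
$$-LZ\le\kappa\quad\Longrightarrow\quad Z-P_rZ\le rK_r\kappa,\tag{2.1}$$
and the same holds with equalities. To see this, mollify and use $P_r\psi-\psi=rK_rL\psi$ for $\psi\in C_b^\infty$. After mollification, (2.1) holds at every point.

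**Lemma 1.** *Let $Z(t)=Z_0+\int_0^th(s)\,ds$, where $Z_0\le0$ and both $Z_0$ and $\int_0^T|h|\,dt$ lie in $L^1+L^\infty$. Assume that $\int_0^Th^+dt\le F\in\mathcal Y$ and*
$$-LZ(t)\le f(t)+\sigma\quad\text{for a.e. }t,$$
*where $f\in L^1(Q_T)$ and $\sigma\ge0$ is a finite measure on $\mathbb R^N$. Assume also that $f^+$ or $h^+$ is bounded. Then for all $\delta,\varepsilon>0$ and $t\in[0,T]$,*
$$|\{Z(t)>2\delta\}|\le\frac{\|\sigma\|}{\varepsilon}+\frac1\delta\int_0^T\!\!\int_{\{F\ge\delta\}}h^+\Big(2+\frac f\varepsilon\Big)^+dx\,ds .\tag{2.2}$$

*Proof.* A subscript $n$ denotes convolution in $x$ with a standard mollifier $\rho_n$. Fix $n$ and put $r=1/n$, $P=P_r$, $f^n=K_rf_n$ and $e=K_r\sigma_n$. By (2.1), for a.e. $t$ and all $x$,
$$Z_n-PZ_n\le r(f^n+e).\tag{2.3}$$

*Step 1: absorbing $\sigma$.* This step follows Garsia's proof of Hopf's maximal ergodic lemma [11]. Define
$$\eta^0=0,\qquad \eta^{j+1}=\big(P\eta^j+r(e-\varepsilon)\big)^+ .$$
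These functions are continuous and integrable, and they increase to a function $\eta:\mathbb R^N\to[0,\infty]$. On $E_j=\{\eta^{j+1}>0\}$ we have $r\varepsilon=re+P\eta^j-\eta^{j+1}$. Hence
$$r\varepsilon|E_j|\le r\|\sigma\|+\|\eta^j\|_1-\|\eta^{j+1}\|_1\le r\|\sigma\| .$$
In the limit,
$$|\{\eta>0\}|\le\|\sigma\|/\varepsilon,\qquad \eta\ge P\eta+r(e-\varepsilon).\tag{2.4}$$

*Step 2: the running maximum.* Let $Y=Z_n-\eta-\delta$ and
$$M(x,t)=\max_{0\le s\le t}Y(x,s)^+ .$$
Then $M(0)=0$ and
$$0\le M\le(F_n-\delta)^+\le\big((F-\delta)^+\big)_n\in L^1\cap L^\infty.\tag{2.5}$$
For each $x$, the function $M(x,\cdot)$ is absolutely continuous, with $0\le M_t\le (h_n)^+$. It is locally constant where $M>Y$.

So at almost every point where $M_t>0$ we have $M=Y$, and there $\eta$ and $P\eta$ are finite. Since $M\ge Y$ everywhere, (2.3) and (2.4) give, at such points,
$$M-PM\le Y-PY\le r(f^n+e)-r(e-\varepsilon)=r(f^n+\varepsilon).\tag{2.6}$$

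Now we use Oleĭnik's identity. By Tonelli's theorem and the symmetry of $P$,
$$\iint_{Q_T} M_t\,PM=\iint_{0<s<t<T}\langle M_t(t),PM_t(s)\rangle\,ds\,dt=\tfrac12\langle M(T),PM(T)\rangle .$$
The last term is at most $\frac12\|M(T)\|_2^2=\iint M_tM$. Thus $\iint M_t(M-PM)\ge0$.

Add $r\varepsilon$ to both sides of (2.6), multiply by $M_t/(r\varepsilon)$ and integrate. This yields
$$\int M(T)\,dx\le\iint_{Q_T}I_n,\qquad I_n:=M_t\,(2+f^n/\varepsilon)^+ .$$
On $\{Z_n(t)>2\delta\}\cap\{\eta=0\}$ we have $M(T)>\delta$. Therefore
$$|\{Z_n(t)>2\delta\}|\le\frac{\|\sigma\|}\varepsilon+\frac1\delta\iint_{Q_T}I_n .\tag{2.7}$$

*Step 3: $n\to\infty$.* We have $f^n\to f$ in $L^1(Q_T)$. If $f^+$ is bounded, so is $(f^n)^+$. If $h^+$ is bounded, so is $M_t$. In either case $I_n\le C(M_t+|f^n|)$, with $C$ independent of $n$. By (2.5),
$$\limsup_n\iint_{|x|>R}I_n\le C\int_{|x|>R}(F-\delta)^++C\iint_{|x|>R}|f|,$$
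and the right side tends to $0$ as $R\to\infty$.

On $B_R\times(0,T)$ we have $I_n\le C(|h_n|+|f^n|)$, and these majorants converge in $L^1$. Pass to a subsequence along which $h_n$, $f^n$, $F_n$ and $Z_n(t)$ converge a.e. Since $M=0$ where $F_n\le\delta$,
$$\limsup_nI_n\le\mathbf 1_{\{F\ge\delta\}}\,h^+(2+f/\varepsilon)^+ .$$
Fatou's lemma, applied on both sides of (2.7), gives (2.2). ∎

## 3. Proof of Theorem C

**Proposition 2.** *Let $u$ be a distributional solution with datum $\mu$, and assume $u$ is bounded below. Let $g\in L^1$ be bounded below, and put $v(t)=S_tg$.*

*(i) If $g\le\mu$, then $v$ is a distributional solution with datum $g$, and $H_v\le H_u$.*

*(ii) If $v$ is a distributional solution, $0\le\zeta\in L^1+L^\infty$ and $\mu+L\zeta\le g$, then $H_u\le H_v+\zeta$.*

*Proof.* The functions $v_k=S_t\min(g,k)$, $k\ge0$, are bounded solutions, and they increase to $v$.

(i) Apply Lemma 1 with
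$$Z=H_{v_k}-H_u,\quad h=\varphi(v_k)-\varphi(u),\quad f=u-v_k,\quad\sigma=0,\quad F=\int_0^T|h|\,dt .$$
Here $h^+$ is bounded. Where $h>0$ we have $f<0$. So the integrand in (2.2) is at most $2|h|$, and it tends to $0$ pointwise as $\varepsilon\to0$. Since $F\in\mathcal Y$, the function $h$ is integrable on $\{F\ge\delta\}\times(0,T)$. Hence $Z\le2\delta$ for every $\delta>0$, that is, $H_{v_k}\le H_u$.

By monotone convergence, $H_v\le H_u$. Since $|\varphi(v)|\le\varphi(v)+2|\varphi(v_0)|$, we get $\int_0^T|\varphi(v)|\,dt\in\mathcal Y$. Dominated convergence then gives (1.3) for $v$.

(ii) Apply Lemma 1 with
$$Z=H_u-H_{v_k}-\zeta,\quad h=\varphi(u)-\varphi(v_k),\quad f=v_k-u,\quad\sigma=(g-k)^+ .$$
This time $f^+$ is bounded. We have $h^+\le b:=|\varphi(u)|+|\varphi(v_0)|$, and we take $F=\int_0^Tb\,dt$. The integrand in (2.2) is at most $2b$. Using $H_{v_k}\le H_v$ and letting $k\to\infty$, we obtain
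$$|\{H_u(t)-H_v(t)-\zeta>2\delta\}|\le\frac1\delta\int_0^T\!\!\int_{\{F\ge\delta\}}\big(\varphi(u)-\varphi(v)\big)^+\Big(2+\frac{v-u}\varepsilon\Big)^+ .$$
Let $\varepsilon\to0$ and then $\delta\to0$. ∎

*Proof of Theorem C(b).* Suppose $u$ is bounded below. By (1.3), so is $g$. Proposition 2 with $\mu=g$ and $\zeta=0$ gives $H_u=H_v$ for $v=S_tg$. Then $u=v$ by (1.3). If $u$ is bounded above, apply this to $-u$ and the nonlinearity
$$\check\varphi(r)=-\varphi(-r).$$

*Proof of Theorem C(a).* We use a time shift, as Pierre does in [17]. Let $u,v\ge0$ be solutions with datum $\mu$. For a.e. $\tau$ we have $v(\tau)=\mu+LH_v(\tau)\in L^1$, and $v(\tau+\cdot)$ is a solution with datum $v(\tau)$. By part (b), $v(\tau+t)=S_tv(\tau)$.

Proposition 2(ii) with $\zeta=H_v(\tau)\ge0$ gives $H_u(t)\le H_v(t+\tau)$ for $t<T-\tau$. Let $\tau\to0$, and then exchange $u$ and $v$. We get $H_u=H_v$, so $u=v$. ∎

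## 4. Proof of Theorem B

In this section $L$ is nondegenerate.

**Lemma 3.** *Every nonnegative mild solution $U$ has a trace $\alpha$, which is a finite measure. For every $T$, it is a distributional solution with datum $\alpha$, and (1.3) holds for every $t$.*

*Proof.* First let $u=S_tg$, with $0\le g\in L^1\cap L^\infty$ and $\|g\|_1\le a$. Put $H=H_u(T)$. Given $\delta>0$, choose $\theta>0$ with $T\varphi(2\theta)\le\delta$. Apply Lemma 1 with
$$Z_0=0,\quad h=\varphi(u)-\varphi(2\theta),\quad F=H,\quad f=-u,\quad\sigma=g,\quad\varepsilon=\theta .$$
The integrand in (2.2) vanishes, so $|\{Z(T)>0\}|\le a/\theta$. Hence $E=\{H>\delta\}$ has measure at most $a/\theta$.

Choose $r$ from the nondegeneracy condition for sets of measure at most $a/\theta$. Then $P_r\mathbf 1_E\le\frac12$. Let $G=(H-\delta)^+\in L^1$. Since $-LH\le g$, (2.1) gives $G\le P_rG+rK_rg$ on $E$. Integrating over $E$ gives $\|G\|_1\le\frac12\|G\|_1+ra$. Thus
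$$\|(H-\delta)^+\|_1\le2ra,\tag{4.1}$$
where $r$ does not depend on $g$.

By monotone convergence, (4.1) and (1.3) hold for all $g\ge0$ with $\|g\|_1\le a$. Take $g=U(s)$ and let $s\downarrow0$. This shows $H_U(T)\in\mathcal Y$. The distribution $\alpha=U(t)-LH_U(t)$ does not depend on $t$, and $LH_U(t)\to0$ in $\mathcal D'$ as $t\downarrow0$. So $\alpha$ is the trace of $U$. It is a finite nonnegative measure, because $U\ge0$ is bounded in $L^1$. ∎

**Lemma 4.** *If $U$ and $W$ are nonnegative mild solutions with traces $\alpha$ and $\beta$, then $\|U(t)-W(t)\|_1\le\|\alpha-\beta\|$.*

*Proof.* By (2.1), the finite measure
$$K_r\alpha=K_rU(t)-\frac{P_rH_U(t)-H_U(t)}{r}$$
is a function, so it lies in $L^1$. We claim that
$$S_tK_r\alpha\to U(t)\quad\text{in }\mathcal D'\text{ as }r\to0.\tag{4.2}$$
The lemma follows from the claim, because $\|S_tK_r\alpha-S_tK_r\beta\|_1\le\|\alpha-\beta\|$ and the norm is lower semicontinuous.

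Write $H[g]=\int_0^t\varphi(S_sg)\,ds$ for $0\le g\in L^1$.

*Lower bound.* Let $\zeta_r=\int_0^r(1-s/r)P_s\alpha\,ds$. Then $0\le\zeta_r\le rK_r\alpha$, so $\|\zeta_r\|_1\to0$. Integration by parts in $s$ gives $\alpha+L\zeta_r=K_r\alpha$. By Lemma 3 and Proposition 2(ii),
$$H_U(t)\le H[K_r\alpha]+\zeta_r .\tag{4.3}$$

*Upper bound.* Fix $\tau>0$. Every sequence $r_n\to0$ has a subsequence with $\sum_n\|K_{r_n}U(\tau)-U(\tau)\|_1<\infty$. Along it, put
$$g_n=U(\tau)+\sum_{j\ge n}|K_{r_j}U(\tau)-U(\tau)| .$$
Then $K_{r_n}\alpha+LK_{r_n}H_U(\tau)=K_{r_n}U(\tau)\le g_n$. Proposition 2(ii) gives
$$H[K_{r_n}\alpha]\le H[g_n]+K_{r_n}H_U(\tau).$$
Since $g_n\downarrow U(\tau)$ and $H[g_1]\in\mathcal Y$, we have $H[g_n]\downarrow H_U(t+\tau)-H_U(\tau)$.

Let $0\le\omega\in L^1\cap L^\infty$. Splitting $H_U(\tau)$ into an $L^1$ part and an $L^\infty$ part shows that $\int\omega K_rH_U(\tau)\to\int\omega H_U(\tau)$. Therefore
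$$\limsup_{r\to0}\int\omega H[K_r\alpha]\le\int\omega H_U(t+\tau).$$

Let $\tau\to0$ and combine this with (4.3). We obtain $\int\omega\,|H[K_r\alpha]-H_U(t)|\to0$. Taking $\omega=|L\psi|$ with $\psi\in C_c^\infty$, we get (4.2) from (1.3). ∎

*Proof of Theorem B.* Let $u$ be a mild solution. For $s<t$, the function $S_{t-s}(u(s)^+)$ lies above both $u(t)$ and $0$. Hence
$$S_{t-s}(u(s)^+)\ge u(t)^+ .$$
This has two consequences as $s\downarrow0$. First, $\|u(s)^+\|_1$ increases to a finite limit $\ell$. Second, $S_{t-s}(u(s)^+)$ increases. So the limit
$$U(t)=\lim_{s\downarrow0}S_{t-s}(u(s)^+)\tag{4.4}$$
exists in $L^1$. It is a nonnegative mild solution, with $U\ge u^+$ and $\|U(t)\|_1\le\ell$. Therefore
$$\|U(t)-u(t)^+\|_1\le\ell-\|u(t)^+\|_1\to0\quad\text{as }t\downarrow0.\tag{4.5}$$
The same construction for $-u$ gives a nonnegative mild solution $W$ for the nonlinearity $\check\varphi$, with
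$$\|W(t)-u(t)^-\|_1\to0\quad\text{as }t\downarrow0.\tag{4.6}$$

By Lemma 3, $U$ and $W$ have traces $\alpha$ and $\beta$. These are also the traces of $u^+$ and $u^-$, so $u$ has trace $\mu=\alpha-\beta$. For a second mild solution $\tilde u$, contraction together with (4.5) and (4.6) gives
$$\|u(t)-\tilde u(t)\|_1\le\limsup_{s\downarrow0}\big(\|U(s)-\tilde U(s)\|_1+\|W(s)-\tilde W(s)\|_1\big).$$
Now (1.2) follows from Lemma 4, applied to $\varphi$ and to $\check\varphi$.

If $\varphi$ is odd, then $\check\varphi=\varphi$, so Lemma 4 also applies to the pair $U,W$. Hence
$$\|\alpha\|+\|\beta\|\le\lim_{t\downarrow0}\|u(t)\|_1=\lim_{t\downarrow0}\|U(t)-W(t)\|_1\le\|\alpha-\beta\| .\tag{4.7}$$
So $\alpha$ and $\beta$ are mutually singular, which means $\alpha=\mu^+$ and $\beta=\mu^-$. Finally,
$$\|\mu^+-\tilde\mu^+\|+\|\mu^--\tilde\mu^-\|=\|\mu-\tilde\mu\| .\qquad∎$$

## 5. Proof of Theorem A

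For solutions in Pierre's class, Theorem A is contained in Theorem B. To allow growth at infinity we repeat the last argument in a weighted norm. Fix $a>\frac N2+\frac1{m-1}$ and put
$$\omega=(1+|x|^2)^{-a},\qquad\|f\|_\omega=\int\omega|f|\le C\|f\|_X,\qquad\lambda=\frac N{N(m-1)+2}.$$
We use two published results.

**(P1)** ([1]; see also [19, Ch. 12].) Solutions in $\mathcal B$ that attain the same datum in $L^1_{\rm loc}$ coincide. For each $K$ there are $t_K,C_K>0$ such that every function $f$ with $\|f\|_X\le K$ is the datum of such a solution $S_tf$ on $(0,t_K)$. The map $S_t$ preserves order. For $\|f\|_X,\|g\|_X\le K$,
$$\|S_tf\|_X\le C_K,\qquad|S_tf|\le C_Kt^{-\lambda}(1+|x|^2)^{\frac1{m-1}},\tag{5.1}$$
$$\|S_tf-S_tg\|_\omega\le \exp(C_Kt^{2\lambda/N})\,\|f-g\|_\omega.\tag{5.2}$$

**(P2)** ([5, 6]; see also [7, 19].) Nonnegative distributional solutions of the PME in $Q_T$ are continuous and are determined by their initial trace. Locally uniformly bounded families of them are locally equicontinuous.

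Below, $t$ is small and $e(t)$ denotes a factor $\exp(Ct^{2\lambda/N})$.

The bounds (5.1) give
$$\int_0^t\!\!\int_{B_R}|S_sf|^m\le C_{K,R}\,t^{2\lambda/N}.$$
So any solution satisfying (5.1) has a trace, which is a measure of finite $X$-norm. Traces are also preserved under locally uniform limits of such solutions. With (P2), this shows that a nonnegative solution with trace $\alpha$, $\|\alpha\|_X<\infty$, is the locally uniform limit of $S_t(\rho_n*\alpha)$. By (5.2) and Fatou's lemma, two such solutions with traces $\alpha$ and $\beta$ satisfy
$$\|U(t)-W(t)\|_\omega\le e(t)\|\alpha-\beta\|_\omega.\tag{5.3}$$

Let $u\in\mathcal B$. By (P1), $u(t)=S_{t-s}u(s)$. Define $U$ by the monotone limit (4.4), and define $W$ in the same way from $-u$. These are nonnegative solutions satisfying (5.1). Call their traces $\alpha$ and $\beta$.

Put $\ell=\liminf_{s\downarrow0}\|u(s)^+\|_\omega$. Then $\|U(t)\|_\omega\le e(t)\ell$ by (5.2). Since $U\ge u^+$,
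$$\limsup_{t\downarrow0}\|U(t)-u(t)^+\|_\omega\le\limsup_{t\downarrow0}\big(e(t)\ell-\|u(t)^+\|_\omega\big)=0 .$$
Similarly $\|W(t)-u(t)^-\|_\omega\to0$. So $u$ has trace $\mu=\alpha-\beta$. As in (4.7), estimate (5.3) gives
$$\|\alpha\|_\omega+\|\beta\|_\omega\le\liminf_{t\downarrow0}\|u(t)\|_\omega=\liminf_{t\downarrow0}\|U(t)-W(t)\|_\omega\le\|\alpha-\beta\|_\omega .$$
Thus $\alpha=\mu^+$ and $\beta=\mu^-$. By (P2), $U$ and $W$ depend only on $\mu$.

Now suppose $\tilde u\in\mathcal B$ has the same trace. Then $\|u(s)-\tilde u(s)\|_\omega\to0$ as $s\downarrow0$. By (5.2), $u=\tilde u$ for small times. By the uniqueness in (P1), $u=\tilde u$ on $(0,T)$. ∎

## 6. Proof of Theorem D(a)

We start a positive and a negative point mass at the origin, and let them spread at different rates.

Let $\varphi=\Psi^{-1}$, where $\Psi(0)=0$ and $\Psi'(v)=\max(1,v)^{1/N}$. Then $\varphi\in C^1$, $0<\varphi'\le1$, and $\varphi(r)=r$ for $r\le1$. Let $\Gamma$ be the heat kernel, so that $-\Gamma$ solves (1.1). Put
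$$V(x,t)=\Big(\frac{2(N+2)\,t}{|x|^2+c\,t^{2\kappa}}\Big)^N,\qquad\kappa=\frac{N+1}{N+2}.$$
Direct differentiation gives $V^{1/N}V_t=\Delta V$; this is a Barenblatt solution of a fast diffusion equation. The density $\frac N{N+1}V^{1+1/N}$ has constant mass and is concentrated at scale $t^\kappa$. Choose $c$ so that this mass is $1$.

Let $R=t^{2/3}$, so that $t^\kappa\ll R\ll t^{1/2}$ as $t\to0$. Take $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Define
$$v=\chi(x/R)\,V-\big(1-\chi(x/(2R))\big)\Gamma,\qquad z=\Psi(v),\qquad q=z_t-\Delta\varphi(z).$$
We work on $0<t\le t_0$, with $t_0<1$ so small that $V\ge1$ on $B_{2R}$. Then $q=0$ for $|x|\le R$ and for $|x|\ge4R$. In between we have the following bounds.

* For $R\le|x|\le2R$, we have $V\le Ct^{-N/3}$, $\Psi'(v)\le Ct/R^2$, $|v_t|\le CV/t$ and $|\Delta v|\le CV/R^2$.
* For $2R\le|x|\le4R$, we have $z=v$ and $|v_t|+|\Delta v|\le Ct^{-N/2}R^{-2}$.

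Since $N\ge3$, it follows that
$$\|q(t)\|_1\le Ct^{-N/2}R^{N-2}=Ct^{(N-8)/6}\le Ct^{-5/6}.$$
By (S), $\|S_{t-s}z(s)-z(t)\|_1\le Ct^{1/6}$ for $0<s<t\le t_0$. For $s'<s$, contraction then gives
$$\|S_{t-s'}z(s')-S_{t-s}z(s)\|_1\le Cs^{1/6}.$$
So $u(t)=\lim_{s\downarrow0}S_{t-s}z(s)$ exists and is a mild solution, and $\|u(t)-z(t)\|_1\le Ct^{1/6}$.

Both $z(t)^+$ and $z(t)^-$ converge to $\delta_0$ when tested against bounded continuous functions. Hence $u$ has trace $0$, while $\|u(t)\|_1\to2$.

It remains to check that $u$ is bounded for positive times. We have $V_t\ge0$ wherever $|x|^2+ct^{2\kappa}\ge2\kappa ct^{2\kappa}$. For small $t_0$ this region contains $\{V\le1\}$. Thus
$$\partial_t\Psi(V)-\Delta V=\big(\Psi'(V)-V^{1/N}\big)V_t\ge0 .$$
Since $-\Gamma\le z\le\Psi(V)$, (S) gives $-\Gamma\le u\le\Psi(V)$ for $t\le t_0$. For later times $u$ is bounded by (S). So $u$ lies in Pierre's class. ∎

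## 7. Proof of Theorem D(b)

Now $\varphi(r)=|r|^{m-1}r$. We construct the time integral $H=H_u$ directly, as a solution of $H_t=\varphi(\Delta H)$. The method is convex integration with staircase laminates, which were introduced by Faraco [10]. Colombo and Tione [4] used them for the $p$-Laplace equation.

Let $D=(0,1)^N$ and $Q=D\times(0,1)$. Call a finitely supported probability measure $\pi$ on $\mathbb R^2$ *attainable* if there are $\Theta_n\in C_c^\infty(Q)$ such that the pairs $(\Delta\Theta_n,1+\partial_t\Theta_n)$ are uniformly bounded and their distributions on $Q$ converge weakly to $\pi$. The measure $\delta_{(0,1)}$ is attainable.

**Lemma 5.** *Let $z$ be an atom of an attainable measure. Suppose $z=\theta z'+(1-\theta)z''$, where $0<\theta<1$ and $z'-z''$ is horizontal or vertical. Move the mass of $z$ to $z'$ and $z''$ in the proportions $\theta$ and $1-\theta$. The resulting measure is attainable.*

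*Proof.* Write $z'=z+c'e$ and $z''=z+c''e$ with $e\in\{e_1,e_2\}$. Fix an open disc centred at $z$ whose closure contains no other atom. Let $\Omega_n\subset Q$ be the open set where the $n$-th pair lies in this disc. Then $|\Omega_n|$ tends to the mass of $z$, and on $\Omega_n$ the pair tends to $z$ in measure.

Choose $\chi_n\in C_c^\infty(\Omega_n)$ with $0\le\chi_n\le1$ and $|\Omega_n\setminus\{\chi_n=1\}|<1/n$. Choose a smooth $1$-periodic function $\xi_n$ such that $\xi_n''$ lies between $c'$ and $c''$, and takes these two values on fractions of the period at least $\theta-1/n$ and $1-\theta-1/n$. This is possible because $\theta c'+(1-\theta)c''=0$.

If $e=e_1$, add $k^{-2}\chi_n\xi_n(kx_1)$ to $\Theta_n$. If $e=e_2$, add $k^{-1}\chi_n\xi_n'(kt)$. The pair changes by $\chi_n\xi_n''(kx_1)e_1$ or by $\chi_n\xi_n''(kt)e_2$, up to an error that is $O(1/k)$ for fixed $n$. Take $k=k(n)$ large enough. ∎

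**Lemma 6.** *There is $C_0=C_0(m)$ with the following property. For every $\eta>0$ there is a smooth function $\Theta(y,s)$, $1$-periodic in $s$ and vanishing for $y$ outside a compact subset of $D$, such that $w=\Delta\Theta$ satisfies, for every $s$,*
$$\int_D|w|^m\,dy\le C_0,\qquad\int_D\Big(|1+\Theta_s-\varphi(w)|+|w|+|w|^{m-1}\Big)dy\le\eta.\tag{7.1}$$

*Proof.* Since $m>1$,
$$\gamma:=\frac{1+a}{1+2a}\cdot\frac{1+(2a)^m}{1+a^m}=1-a+o(a)\quad\text{as }a\downarrow0 .$$
Fix $a\in(0,\frac12)$ with $\gamma<1$. For $\Lambda>1$ put $\Lambda_j=2^j\Lambda$ and $z_j=(-a\Lambda_j,\Lambda_j^m)$.

Split $(0,1)$ vertically into $(0,0)$ and $(0,\Lambda^m)$. The second point receives mass $\Lambda^{-m}$. Split it horizontally into $(\Lambda,\Lambda^m)$ and $z_0$. Then perform the following two splittings for $j=0,\dots,J-1$.

1. Split $z_j$ horizontally into $(\Lambda_j,\Lambda_j^m)$ and $(-2a\Lambda_j,\Lambda_j^m)$. The second point receives the fraction $\frac{1+a}{1+2a}$.
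2. Split that point vertically into $(-2a\Lambda_j,-(2a\Lambda_j)^m)$ and $z_{j+1}$. The point $z_{j+1}$ receives the fraction $\frac{1+(2a)^m}{2^m(1+a^m)}$.

The resulting measure $\pi$ is attainable by Lemma 5. Denote the coordinates by $(w,h)$. The mass reaching $z_j$ is at most $\gamma^j\Lambda_j^{-m}$, and all atoms created in round $j$ have $|w|\le\Lambda_j$. Every atom of $\pi$ except $z_J$ lies on the graph $h=\varphi(w)$. Hence
$$\int|w|^m\,d\pi\le1+\frac1{1-\gamma}=:C_0-1,\qquad\int|h-\varphi(w)|\,d\pi\le2\gamma^J .$$
Every atom with $w\neq0$ has $|w|\ge a\Lambda$. So
$$\int\big(|w|+|w|^{m-1}\big)\,d\pi\le C_0\big((a\Lambda)^{1-m}+(a\Lambda)^{-1}\big).$$
Take $\Lambda$ and $J$ large. We obtain $\Theta^0\in C_c^\infty(Q)$ for which the inequalities (7.1), averaged over $s\in(0,1)$, hold strictly.

To get them for every $s$, we stagger the phases. Extend $\Theta^0$ by zero in $y$ and periodically in $s$. Let $y_1,\dots,y_{n^N}$ enumerate $\{0,\dots,n-1\}^N$, and put
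$$\Theta(y,s)=n^{-2}\sum_{i=1}^{n^N}\Theta^0\big(ny-y_i,\ n^2s+i\,n^{-N}\big).$$
For each $s$, the integrals in (7.1) are Riemann sums for the corresponding time averages of $\Theta^0$. They converge uniformly in $s$ as $n\to\infty$. ∎

Let $\Omega=D\times(T/3,2T/3)$. Let $\mathcal H$ be the space of functions with compact support in $\Omega$ that have one continuous derivative in $t$ and two in $x$. Write
$$d(H)=H_t-\varphi(\Delta H),\qquad[f]_p=\sup_t\|f(t)\|_p .$$

**Lemma 7.** *For every $H\in\mathcal H$ and $\varepsilon>0$ there is $\Phi\in\mathcal H$ with*
$$[d(H+\Phi)]_1\le\varepsilon,\qquad[\Delta\Phi]_1\le\varepsilon,\qquad[\Delta\Phi]_m^m\le C_0[d(H)]_1+\varepsilon .$$

*Proof.* Put $d=d(H)$ and $v=\Delta H$, and let $0<\eta<1$. Choose $b\in C_c^\infty(\Omega)$ with $|\varphi(b)-d|\le\eta$. Then $|b|$ is bounded independently of $\eta$. Take $\Theta$ from Lemma 6.

Divide $D$ into cubes $x_j+\ell D$, where $1/\ell\in\mathbb N$, and put $b_j(t)=b(x_j,t)$. On the $j$-th cube define
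$$\Phi(x,t)=\ell^2b_j(t)\,\Theta\Big(\frac{x-x_j}\ell,\ \ell^{-2}\int_0^t|b_j|^{m-1}\Big).$$
Then $\Phi\in\mathcal H$, $\Delta\Phi=b_jw$ and $\Phi_t=\varphi(b_j)\Theta_s+\ell^2b_j'\Theta$. Since $\varphi(b_jw)=\varphi(b_j)\varphi(w)$,
$$\begin{aligned}d(H+\Phi)={}&\big(d-\varphi(b_j)\big)+\ell^2b_j'\Theta+\varphi(b_j)\big(1+\Theta_s-\varphi(w)\big)\\&+\big(\varphi(v)+\varphi(b_jw)-\varphi(v+b_jw)\big).\end{aligned}$$

For small $\ell$, the first two terms are bounded pointwise by $2\eta$ and $\eta$. For the last term we use
$$|\varphi(p+q)-\varphi(p)-\varphi(q)|\le C_m\big(|p|^{m-1}|q|+|p||q|^{m-1}\big).$$
Applying (7.1) on each cube gives
$$[d(H+\Phi)]_1+[\Delta\Phi]_1\le C\eta,$$
where $C$ depends only on $H$ and $m$. Also
$$\|\Delta\Phi(t)\|_m^m\le C_0\sum_j\ell^N|\varphi(b_j(t))|\le C_0\big([d]_1+2\eta\big).$$
Choose $\eta$ small. ∎

*Proof of Theorem D(b).* Take $H_0\in C_c^\infty(\Omega)$ with $[\Delta H_0]_1=2$. Define $H_n=H_{n-1}+\Phi_n$, where $\Phi_n$ is given by Lemma 7 with $\varepsilon=2^{-n}$. For $n\ge2$,
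$$[\Delta\Phi_n]_m^m\le(2C_0+1)2^{-n}.$$
So $u_n=\Delta H_n$ converges in $C([0,T];L^m)$ to a function $u$ supported in $\overline\Omega$. Moreover,
$$\partial_tH_n=\varphi(u_n)+d(H_n)\to\varphi(u)\quad\text{in }C([0,T];L^1).$$
Hence $H_n\to H_u$ and $u=\Delta H_u$. This is (1.3) with $\mu=0$.

Since $[u-\Delta H_0]_1\le1$, we have $u\ne0$. By Theorem C(b), $u$ is bounded neither above nor below. ∎
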